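\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{xmpl}{Example}
\newtheorem*{xmpls}{Examples}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\conf}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{I\kern-0.5ptI}}
\newcommand{\mcv}{\mathbf{H}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\half}{\tfrac12}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
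\newcommand{\Dif}{\mathrm{D}}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Sym}{Sym}

\title{Moment classes, retraction forms and the curl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Burstall, Carberry, Hertrich-Jeromin and Pedit identified the moment
  class of a CMC surface in a $3$-dimensional space form with the
  class of its isothermic retraction form.  We extend their theorem to
  CMC hypersurfaces and minimal submanifolds of every dimension
  $k\geq2$, and we determine exactly the isothermic surfaces, CMC or
  not, for which it holds.  We also relate the two underlying
  variational problems: one is the curl of the other.
\end{abstract}
\maketitle

\section{Introduction}

Two Lie algebra valued cohomology classes are attached to a constant
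mean curvature (CMC) surface $x\colon\Sigma\to M$ in a $3$-dimensional
space form.  Burstall, Carberry, Hertrich-Jeromin and Pedit \cite{BCHP}
discovered that they are essentially the same.  Our aim is to explain
this fact and to find out how far it extends.

One of the two is the \emph{moment class}
$\mu_x\in H^1(\Sigma,\R)\otimes\g_M^*$ of Korevaar--Kusner--Solomon
\cite{KKS,Kus}, which records the flux of each Killing field
$Y\in\g_M$ across each cycle.  The other exists for any \emph{globally
isothermic} surface, that is, one with a holomorphic quadratic
differential $q$ for which $Q=2\operatorname{Re}q$ commutes with the
shape operator.  It is the class of the closed \emph{retraction form}
\[
  \eta^Q_x(Z)=Q(Z^\top,\cdot\,),
\]
where $Z$ ranges over the conformal vector fields
$\conf_M\cong\fso(4,1)\cong\conf_M^*$.  A CMC surface is globally
isothermic with $q$ its Hopf differential, and we then write $\eta_x$.
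The main result of \cite{BCHP}, Theorem~4.4, says that, for a certain
isomorphism $S\colon\g_M\to\g_M^*$,
\begin{equation}\label{eq:BCHP}
  [\eta_x]\in H^1(\Sigma,\R)\otimes\g_M
  \qquad\text{and}\qquad S[\eta_x]=\mu_x.
\end{equation}
The authors show that each class is the Noether current of a
variational problem: area with a volume constraint for $\mu_x$, and
the induced conformal structure for $[\eta_x]$.  They leave open how
the two problems are related and why \eqref{eq:BCHP} should hold.

We begin from the observation that $S^{-1}$ is the transpose of
$\half\curl\colon\conf_M\to\g_M$, so that \eqref{eq:BCHP} is the single
identity
\begin{equation}\label{eq:curl}
  [\eta_x(Z)]=\mu_x(\half\curl Z).
\end{equation}
This leads to three results.

First, the restrictions on dimension and ambient curvature can be
lifted.  We replace $Z$ by a conformal Killing $2$-form $\phi$ and
$\half\curl Z$ by the normalised divergence $Y_\phi$ of $\phi$.  The
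trace-free second fundamental form then defines a retraction form in
every dimension and we prove (Theorem~\ref{th:main}):

\smallskip
\emph{For a CMC hypersurface or a minimal submanifold, of dimension at
least $2$, in a Riemannian manifold, $[\eta_x(\phi)]=\mu_x(Y_\phi)$
whenever $Y_\phi$ is Killing.  In a space form, each of the two classes
determines the other.}
\smallskip

\noindent
There is a similar theorem for higher order mean curvatures
(Theorem~\ref{th:LW}).

Secondly, the CMC hypothesis can be replaced by one that is necessary
as well as sufficient (Theorem~\ref{th:iso}):

\smallskip
\emph{For a globally isothermic surface in a $3$-dimensional space
form, the following are equivalent:}
\begin{enumerate}
\item \emph{$[\eta^Q_x]$ takes values in $\g_M$;}
\item \emph{the Christoffel dual is single-valued;}
\item \emph{$(x,Q)$ arises from a critical point of an explicit
    weighted version of the area--volume problem.}
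\end{enumerate}
\emph{In this case, $S[\eta^Q_x]$ is the moment class of that problem.}
\smallskip

Thirdly, we answer the question left open in \cite{BCHP}
(Proposition~\ref{th:area} and Theorem~\ref{th:noether}):

\smallskip
\emph{For any surface in a $3$-dimensional space form, the variation of
conformal structure along $V$, paired with the Hopf differential, is
the variation of area along $\half\curl V$.  More generally, the curl
turns every isometry invariant variational problem into a conformally
invariant one, and their Noether classes satisfy \eqref{eq:curl}.}
\smallskip

Several of our tools are borrowed.  Conformal Killing $2$-forms are due
to Tachibana \cite{Tac}.  The idea of pairing them with trace-free
tensors to produce the charges of their divergences comes from general
relativity: see Penrose \cite{Pen} and, for the Cotton tensor,
Lindstr\"om--Sar{\i}o\u{g}lu \cite{LS}.  Wang--Wang--Zhang \cite{WWZ}
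derive Minkowski formulae from the divergence of $\phi(\nu,\cdot\,)$,
with $\nu$ normal to a submanifold; we use the divergence of the
tangential part of $\phi$.  Our weighted problem involves the integrand
of the Schl\"afli formula of Rivin--Schlenker \cite{RS}.  The
variational description of isothermic surfaces through the conformal
structure is that of Bohle--Peters--Pinkall \cite{BPP}.  A different
extension of the moment class, with an ambient density and weaker
topological hypotheses, is given by Edelen--Solomon \cite{ES}.

Sections~\ref{sec:moment} and~\ref{sec:iso} introduce the two classes
in arbitrary dimension, and Section~\ref{sec:compare} compares them.
Section~\ref{sec:weights} removes the CMC hypothesis, and
Section~\ref{sec:noether} relates the variational problems.  The three-way
equivalence above is false in higher dimensions, as an example will
show, and we offer a variational meaning for the retraction form only
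for surfaces in $3$-manifolds.

\section{Moment classes and conformal Killing forms}
\label{sec:moment}

All manifolds are connected and oriented.  Let $x\colon\Sigma^k\to M^n$,
$2\leq k<n$, be an immersion into a manifold with Riemannian metric
$g=(\,,)$.  It has fundamental forms $\I$, $\II$, volume form $\vol_x$,
shape operators $A^\nu$ and mean curvature vector
$\mcv=\frac1k\tr\II$; we put $\II_0=\II-\I\,\mcv$.  For a hypersurface,
$N$ is the unit normal with $x^*(i_N\vol_M)=\vol_x$, $A=-\nabla N$ and
$\mcv=HN$.  We view $T\Sigma$ as a subbundle of $x^*TM$ and bilinear
forms as endomorphisms: $(BU,V)=B(U,V)$.  Frames $e_i$ are orthonormal,
and $\equiv$ is equality modulo exact forms.

The divergence of a bilinear form is $\dv B=\sum_i(\nabla_{e_i}B)e_i$.
For a $2$-form $B$ on any oriented Riemannian manifold,
\begin{equation}\label{eq:div}
  \d{*B}=-i_{\dv B}\vol.
\end{equation}

A Killing field $Y$ satisfies $\d i_{Y^\top}\vol_x=k(Y,\mcv)\vol_x$.
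This gives a \emph{moment class}
$\mu_x\in H^{k-1}(\Sigma,\R)\otimes\g_M^*$ in two situations
\cite[\S2]{BCHP}.  If $x$ is minimal, of any codimension, then
$\mu_x(Y)=[i_{Y^\top}\vol_x]$.  If $x$ is a hypersurface with constant
$H\neq0$, then
\begin{equation}\label{eq:mu}
  \mu_x(Y)=[i_{Y^\top}\vol_x-kH\,x^*\alpha_Y],
  \qquad\text{where }\d\alpha_Y=i_Y\vol_M.
\end{equation}
In the second case we always assume $H^{k-1}(M,\R)=H^k(M,\R)=0$, as in
\cite{BCHP}, so that $\alpha_Y$ exists and is unique modulo exact
forms.

\begin{defn}
  A $2$-form $\phi$ on $M$ is \emph{conformal Killing} if there is a
  vector field $Y_\phi$ with
  \begin{equation}\label{eq:CK}
    (\nabla_U\phi)(V,W)=\tfrac13\d\phi(U,V,W)
    +(U,V)(Y_\phi,W)-(U,W)(Y_\phi,V).
  \end{equation}
\end{defn}

Taking a trace gives $\dv\phi=(n-1)Y_\phi$.  If $M$ is Einstein, then
$Y_\phi$ is always Killing \cite{Tac}.  Such forms supply explicit
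primitives $\alpha_Y$:

\begin{lem}\label{th:alpha}
  Let $n=k+1$, let $\phi$ be conformal Killing and put
  $\alpha=-\frac1k{*\phi}$.  Then $\d\alpha=i_{Y_\phi}\vol_M$ and
  $-k\,x^*\alpha=i_{\phi N}\vol_x$.
\end{lem}
\begin{proof}
  The first formula is \eqref{eq:div}.  For the second, note that
  $*(U^\flat\wedge V^\flat)=i_Vi_U\vol_M$.  This pulls back to zero when
  $U,V$ are tangent to $\Sigma$, so only the component
  $N^\flat\wedge(\phi N)^\flat$ of $\phi$ contributes to $x^*{*\phi}$.
\end{proof}

\subsection{Space forms}

We use the light-cone model of \cite[\S4.1]{BCHP}.  Thus the space form
$M$ of curvature $K$ is a component of
\[
  M_\fq=\{p\in\R^{n+1,1}\mid (p,p)=0,\ (p,\fq)=-1\},
  \qquad \fq\neq0,\quad(\fq,\fq)=-K.
\]
We identify $\bigwedge^2\R^{n+1,1}$ with $\fso(n+1,1)$ by
$(a\wedge b)c=(a,c)b-(b,c)a$.  An element $Z$ of this algebra is the
conformal vector field $Z(p)=-Zp-(Zp,\fq)p$, and $\g_M$ is the
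stabiliser $\bigwedge^2\fq^\perp$ of $\fq$.  For vector fields $U,V$ on
$M$,
\begin{equation}\label{eq:gauss}
  \d_UV=\nabla_UV+(U,V)\fm,\qquad\fm:=\fq-Kp,
\end{equation}
as one sees by pairing with $p$ and $\fq$.

\begin{lem}\label{th:space}
  The conformal Killing $2$-forms of a space form are precisely the
  forms $\phi_p(V,W)=\Phi(p,V,W)$, with $\Phi$ a constant $3$-form on
  $\R^{n+1,1}$.  For such a form,
  \begin{equation}\label{eq:Phi}
    \tfrac13\d\phi=\Phi_{|TM},\quad
    (Y_\phi,W)=\Phi(p,\fq,W),\quad
    (\nabla_UY_\phi,W)=\Phi(U,\fq,W).
  \end{equation}
  Moreover, $\phi\mapsto Y_\phi$ is a surjection onto $\g_M$.
\end{lem}
\begin{proof}
  By \eqref{eq:gauss},
  \[
    (\nabla_U\phi)(V,W)=\Phi(U,V,W)+(U,V)\Phi(p,\fq,W)+(U,W)\Phi(p,V,\fq).
  \]
  This gives \eqref{eq:CK} and the first two formulae, and a further
  differentiation gives the third.  They show that $\phi$ determines
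  $\Phi$.  The space of conformal Killing $2$-forms has dimension at
  most $\binom{n+2}{3}$ \cite{Sem}, so there are no others.  Finally,
  the Killing fields are given by $(Y(p),W)=B(p,W)$ for constant
  $2$-forms $B$ with $i_\fq B=0$, and these $B$ are exactly the forms
  $-i_\fq\Phi$.
\end{proof}

\subsection{Dimension three}

When $n=3$, the conformal Killing $2$-forms are the forms
$\phi_Z=-i_Z\vol_M$ with $Z\in\conf_M$ \cite{Sem}.  With
$\curl Z=\sum_ie_i\times\nabla_{e_i}Z$, so that
$\d Z^\flat=i_{\curl Z}\vol_M$, we have
\begin{equation}\label{eq:YZ}
  Y_{\phi_Z}=\half\curl Z.
\end{equation}
If $M$ is a space form, \cite{BCHP} identifies $\conf_M$ with its dual
by $(Z_1,Z_2)_\g=\half\tr Z_1Z_2$.  The isomorphism $S$ satisfies
\[
  S(v\wedge w)(Y)=\vol_M(Y(p),v,w)
\]
for $v,w\in T_pM$ and $Y\in\g_M$ \cite[Lemma~4.2]{BCHP}.

\begin{lem}\label{th:S}
  For $\zeta\in\g_M$ and $Z\in\conf_M$, we have
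  $(\zeta,Z)_\g=S(\zeta)(\half\curl Z)$.  Consequently, for
  $c\in H^1(\Sigma,\R)\otimes\conf_M$ and
  $\mu\in H^1(\Sigma,\R)\otimes\g_M^*$, the following are equivalent:
  \begin{enumerate}
  \item $(c,Z)_\g=\mu(\half\curl Z)$ for all $Z\in\conf_M$;
  \item $c$ takes values in $\g_M$ and $Sc=\mu$.
  \end{enumerate}
\end{lem}
\begin{proof}
  As $p$ varies, the $v\wedge w$ with $v,w\in T_pM$ span $\g_M$.  The
  formula for $Z(p)$ gives $(\nabla_vZ,w)=-(Zv,w)-(Zp,\fq)(v,w)$, so
  \[
    (v\wedge w,Z)_\g=-(Zv,w)=\half\d Z^\flat(v,w)
    =\vol_M(\half\curl Z,v,w).
  \]
  Both (1) and (2) now say that $c=S^{-1}\mu$.
\end{proof}

\section{Isothermic pairs}
\label{sec:iso}

Let $Q$ be a trace-free symmetric bilinear form on $T\Sigma$ with values
in the normal bundle, and write $Q^\nu=(Q,\nu)$.

\begin{defn}[Retraction form]
  For $\phi$ conformal Killing, define a vector field $X^Q_\phi$ on
  $\Sigma$ and a form $\eta^Q_x(\phi)\in\Omega^{k-1}_\Sigma$ by
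  \[
    (X^Q_\phi,W)=\sum_j\phi(Q(W,e_j),e_j),\qquad
    \eta^Q_x(\phi)=\tfrac1{k-1}\,i_{X^Q_\phi}\vol_x.
  \]
  We write $\eta_x$ for $\eta_x^{\II_0}$.
\end{defn}

This is a conformal construction.  The change
$(g,\phi,Q)\mapsto(e^{2u}g,e^{3u}\phi,e^{(1-k)u}Q)$ preserves the
conformal Killing equation \cite{Sem} and leaves $\eta^Q_x(\phi)$
unaltered.  For a hypersurface we identify $Q$ with $Q^N$, and then
$X^Q_\phi=Q\phi N$.

\begin{defn}
  Call $(x,Q)$ an \emph{isothermic pair} if $Q$ is divergence-free and,
  for an orthonormal normal frame $\nu_a$,
  \[
    \sum_a[Q^{\nu_a},A^{\nu_a}]=0,\qquad
    \tr Q^{\nu_a}A^{\nu_b}=\tr Q^{\nu_b}A^{\nu_a}.
  \]
\end{defn}

For a hypersurface, this asks that $Q$ be divergence-free and commute
with $A$.

\begin{xmpl}
  Let $k=2$, $n=3$ and let $J=N\times{}$ be the complex structure of
  $\Sigma$.  Then $Q=2\operatorname{Re}q$ is divergence-free exactly
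  when $q$ is holomorphic, so isothermic pairs are globally isothermic
  surfaces.  Since $\phi_ZN=JZ^\top$ and $JQJ=Q$,
  \[
    \eta^Q_x(\phi_Z)=(JQJZ^\top,\cdot\,)=Q(Z^\top,\cdot\,),
  \]
  which is the retraction form $\eta^Q_x(Z)$ of \cite{BCHP}.  For
  surfaces of higher codimension our notion differs from the classical
  one, in which $Q$ is scalar.
\end{xmpl}

\begin{prop}\label{th:closed}
  If $(x,Q)$ is an isothermic pair, then $\eta^Q_x(\phi)$ is closed for
  all conformal Killing $\phi$.  The converse holds in a space form.
\end{prop}
\begin{proof}
  With $Q_{ij}=Q(e_i,e_j)$, equation \eqref{eq:CK} gives
  $\sum_{i,j}(\nabla_{e_i}\phi)(Q_{ij},e_j)=0$, because $Q$ is symmetric
  and trace-free.  What remains of the divergence is
  \begin{multline*}
    \dv X^Q_\phi=\sum_{i,j}\phi((\nabla_{e_i}Q)(e_i,e_j),e_j)
    -\sum_{a,j}\phi(A^{\nu_a}Q^{\nu_a}e_j,e_j)\\
    +\sum_{a,b}\tr(Q^{\nu_a}A^{\nu_b})\,\phi(\nu_a,\nu_b).
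  \end{multline*}
  The three sums involve the mixed, tangential and normal parts of
  $\phi$ respectively, and each vanishes by one of the three
  conditions.  In a space form, the value of $\phi$ at a point is
  arbitrary, by Lemma~\ref{th:space}.
\end{proof}

In a space form, the Codazzi equation shows that $(x,\II_0)$ is an
isothermic pair if and only if $\mcv$ is parallel.

\section{Comparing the two classes}
\label{sec:compare}

\subsection{CMC hypersurfaces and minimal submanifolds}

The comparison rests on an identity that holds for every immersion.

\begin{lem}\label{th:key}
  For $\phi$ conformal Killing,
  \begin{equation}\label{eq:key}
    \dv x^*\phi=(k-1)(Y_\phi+\phi\mcv)^\top-X^{\II_0}_\phi.
  \end{equation}
  Hence
  $\eta_x(\phi)=i_{(Y_\phi+\phi\mcv)^\top}\vol_x
  +\frac1{k-1}\d{*x^*\phi}$.
\end{lem}
\begin{proof}
  For $U,V,W$ tangent to $\Sigma$,
  \begin{equation}\label{eq:pull}
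    (\nabla_Ux^*\phi)(V,W)=(\nabla_U\phi)(V,W)
    +\phi(\II(U,V),W)+\phi(V,\II(U,W)).
  \end{equation}
  Take the trace over $U=V=e_i$.  The first term contributes
  $(k-1)(Y_\phi,W)$, by \eqref{eq:CK}.  The second contributes
  $k\phi(\mcv,W)$ and the third
  $-\phi(\mcv,W)-(X^{\II_0}_\phi,W)$.  The last statement follows from
  \eqref{eq:div}.
\end{proof}

For a CMC hypersurface with $Y_\phi$ Killing, Lemma~\ref{th:alpha}
identifies $i_{(Y_\phi+\phi\mcv)^\top}\vol_x$ with the closed form in
\eqref{eq:mu}.  For a minimal submanifold it is
$i_{Y_\phi^\top}\vol_x$.  Together with Lemma~\ref{th:space}, this
proves:

\begin{thm}\label{th:main}
  Let $x\colon\Sigma^k\to M^n$, $k\geq2$, be a CMC hypersurface or a
  minimal submanifold of a Riemannian manifold.  Let $\phi$ be a
  conformal Killing $2$-form for which $Y_\phi$ is Killing, as is
  automatic when $M$ is Einstein.  Then $\eta_x(\phi)$ is closed and
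  \[
    [\eta_x(\phi)]=\mu_x(Y_\phi).
  \]
  If $M$ is a space form, every Killing field is some $Y_\phi$, so that
  $[\eta_x]$ and $\mu_x$ determine each other.
\end{thm}

For surfaces in $3$-dimensional space forms this is \eqref{eq:BCHP}, by
\eqref{eq:YZ} and Lemma~\ref{th:S}.

\begin{rems}\leavevmode
  \begin{enumerate}
  \item Lemmas~\ref{th:alpha} and~\ref{th:space} give an explicit
    $\alpha_Y$ in every space form.  In \cite[\S2]{BCHP}, this was
    available only in $\R^{k+1}$ or for $k=2$.
  \item The theorem applies to the Reeb field $\xi$ of any Sasakian
    manifold, with $\phi=-\half\d\xi^\flat$ \cite{Sem}.  There
    $(x,\II_0)$ need not be an isothermic pair.
  \item In a general $M$, one cannot recover all of $\mu_x$.  The
    totally geodesic cylinder $S^1\times\R\subset S^2\times\R$ has
    $\eta_x=0$ but non-zero vertical flux.
  \item In higher codimension, minimality cannot be weakened to
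    parallel mean curvature.  The torus $x=(e^{iu},e^{iv})$ in $\C^2$
    has parallel $\mcv=-\half x$.  The K\"ahler form $\phi$ has
    $Y_\phi=0$, and yet Lemma~\ref{th:key} gives
    $[\eta_x(\phi)]=\pm\half[\d u-\d v]\neq0$.
  \end{enumerate}
\end{rems}

\subsection{Higher order mean curvatures}

Let $x$ be a hypersurface in a space form.  Denote by $\sigma_r$ the
elementary symmetric functions of the principal curvatures $\kappa_a$,
and by $T_r$ the Newton tensors: $T_0=1$, $T_r=\sigma_r-AT_{r-1}$.
These satisfy \cite{Rei}
\[
  \dv T_r=0,\qquad\tr T_r=(k-r)\sigma_r,\qquad\tr AT_{r-1}=r\sigma_r.
\]
Suppose that, for constants $c_1,\dots,c_{k-1},\rho$,
\begin{equation}\label{eq:LW}
  \sum_{r=1}^{k-1}rc_r\sigma_r=k\rho.
\end{equation}
For $Y$ Killing, $\dv T_{r-1}Y^\top=r\sigma_r(Y,N)$.  We therefore have
the moment class
\[
  \mu^c_x(Y)=\Bigl[\,\sum_rc_r\,i_{T_{r-1}Y^\top}\vol_x
  -k\rho\,x^*\alpha_Y\Bigr]
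\]
of the flux formulae in \cite{Ros,ALM}.  The CMC case is
$c=(1,0,\dots,0)$, $\rho=H$, and then the tensor $Q$ below is $\II_0$.

\begin{thm}\label{th:LW}
  Let $x$ satisfy \eqref{eq:LW} and put
  $Q=(k-1)\bigl(\rho-\sum_r\frac{rc_r}{k-r}T_r\bigr)$.  Then $(x,Q)$ is
  an isothermic pair and $[\eta^Q_x(\phi)]=\mu^c_x(Y_\phi)$ for all
  conformal Killing $\phi$.
\end{thm}
\begin{proof}
  The tensor $Q$ is divergence-free and commutes with $A$, and it is
  trace-free by \eqref{eq:LW}.  Put $Y=Y_\phi$ and $\omega=\phi N$.
  Define $2$-forms on $\Sigma$ with the generalised Kronecker delta:
  \[
    (B_r)_{ab}=\frac1{2(r-1)!}\,
    \delta^{cd\,j_1\dots j_{r-1}}_{ab\,i_1\dots i_{r-1}}
    A^{i_1}_{j_1}\cdots A^{i_{r-1}}_{j_{r-1}}\phi_{cd}.
  \]
  By the Codazzi equation, derivatives of $A$ do not contribute to
  $\dv B_r$.  Take a principal frame at a point, and let
  $\sigma_{r-1}^{ab}$ be the elementary symmetric function of the
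  principal curvatures other than $\kappa_a,\kappa_b$.  Then
  \eqref{eq:CK} and \eqref{eq:pull} give
  \[
    (\dv B_r,e_b)=\sum_{a\neq b}\sigma^{ab}_{r-1}
    (\nabla_{e_a}x^*\phi)(e_a,e_b)
    =\sum_{a\neq b}\sigma^{ab}_{r-1}\,(Y+\kappa_a\omega,e_b).
  \]
  The eigenvalue of $T_r$ on $e_b$ is the $r$-th elementary symmetric
  function of the $\kappa_a$ with $a\neq b$.  Hence
  $\dv B_r=(k-r)T_{r-1}Y^\top+rT_r\omega$, and so
  \[
    \tfrac1{k-1}Q\omega=\sum_rc_rT_{r-1}Y^\top+\rho\omega
    -\sum_r\tfrac{c_r}{k-r}\dv B_r.
  \]
  Now apply \eqref{eq:div} and Lemma~\ref{th:alpha}.
\end{proof}

\section{Beyond constant mean curvature}
\label{sec:weights}

Throughout this section, $x\colon\Sigma^k\to M^{k+1}$ is a hypersurface
in a space form.  We look for a variational problem that can take over
the role of area and volume when $H$ is not constant.

\subsection{A weighted area--volume problem}

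Let $V=V^\top+fN$ be a variation of $x$, and denote derivatives along
$V$ by a dot.  The integrand of the Schl\"afli formula \cite{RS} is
\[
  s=k\dot H+\half(\dot\I,\II)=\tr\dot\II-\half(\dot\I,\II).
\]

\begin{defn}
  A \emph{weight} is a triple $w=(h,\psi,\rho)$, with
  $h,\psi\in C^\infty(\Sigma)$ and $\rho\in\R$.  Its variational
  operator is
  \[
    \Dif^w_x(V)=h\,\dot{\vol}_x+\psi s\,\vol_x+k\rho f\,\vol_x.
  \]
  We call $x$ \emph{$w$-critical} if $\int_\Sigma\Dif^w_x(V)=0$ for all
  compactly supported $V$.
\end{defn}

The last term is the variation of $k\rho$ times the enclosed volume.
The first two are the variation, at $y=x$, of the isometry invariant
Lagrangian density
\[
  y\mapsto h\,\vol_y+\half\psi\,(kH_y+\tr_{\I_x}\II_y)\,\vol_x.
\]
The weight $(1,0,H)$ gives the usual CMC problem.

The standard variation formulae read
\[
  \half\dot\I=\Sym\nabla V^\top-f\,\II,\qquad
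  k\dot H=k\d H(V^\top)+\Delta f+(|A|^2+kK)f.
\]
Since $\dv A=k\nabla H$, they give $s=\dv(AV^\top+\nabla f)+kKf$.  Put
\[
  j(V)=hV^\top+\psi(AV^\top+\nabla f)-f\nabla\psi,\qquad
  Q_w=hA-\nabla^2\psi-(\rho+K\psi).
\]
The Leibniz rule now yields
\begin{equation}\label{eq:first}
  \Dif^w_x(V)=\bigl(\dv j(V)-(\nabla h+A\nabla\psi,V^\top)
  -f\tr Q_w\bigr)\vol_x.
\end{equation}
Thus $x$ is $w$-critical if and only if
\begin{equation}\label{eq:EL}
  \nabla h+A\nabla\psi=0,\qquad\tr Q_w=0.
\end{equation}

For a Killing field $Y$, we have $\dot\I=\dot\II=0$ and
$AY^\top+\nabla f=-\nabla_NY$.  Therefore
\[
  j(Y)=hY^\top-\psi\nabla_NY-(Y,N)\nabla\psi,
\]
and, when $x$ is $w$-critical, \eqref{eq:first} gives
$\dv j(Y)=k\rho(Y,N)$.  We obtain the \emph{moment class} of the
weighted problem:
\[
  \mu^w_x(Y)=[i_{j(Y)}\vol_x-k\rho\,x^*\alpha_Y].
\]

\subsection{Christoffel duals}

The equations \eqref{eq:EL} have a classical meaning.

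\begin{defn}
  Let $Q$ be a trace-free symmetric endomorphism of $T\Sigma$.  A
  \emph{Christoffel dual} of $(x,Q)$ is a map
  $x^c\colon\Sigma\to\R^{k+2,1}$ with $\d x^c=-\d x\circ Q$.
\end{defn}

When $k=2$ and $K=0$, the $\R^3$-component of $x^c$ is the classical
dual surface.  For a CMC hypersurface with $Q=\II_0$, one can take
$x^c=N+Hx$.

\begin{thm}\label{th:weights}
  The formula
  \begin{equation}\label{eq:dual}
    x^c=\nabla\psi+hN+\rho x-\psi\fm
  \end{equation}
  is a bijection from the weights $w$ for which $x$ is $w$-critical to
  the Christoffel duals of $(x,Q)$, as $Q$ varies.  Here $Q=Q_w$.  For
  any such $w$, the pair $(x,Q_w)$ is isothermic and
  \[
    [\eta^{Q_w}_x(\phi)]=\mu^w_x(Y_\phi)
  \]
  for all conformal Killing $\phi$.
\end{thm}
\begin{proof}
  Any map $\Sigma\to\R^{k+2,1}$ is uniquely of the form
  $\xi+hN+\rho x-\psi\fm$, with $\xi$ tangent to $\Sigma$ and
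  $h,\rho,\psi$ functions.  By \eqref{eq:gauss} and $\d\fm=-K\d x$, its
  derivative along $U$ is
  \[
    \bigl(\nabla^\Sigma_U\xi-hAU+(\rho+K\psi)U\bigr)
    +(\nabla h+A\xi,U)N+\d\rho(U)\,x+(\xi-\nabla\psi,U)\fm.
  \]
  So the map is a Christoffel dual exactly when $\rho$ is constant,
  $\xi=\nabla\psi$ and \eqref{eq:EL} holds, and then $Q=Q_w$.  The
  tangential and $N$-components of $\d(\d x\circ Q)=0$ say that $Q$ is
  a Codazzi tensor commuting with $A$.  A trace-free Codazzi tensor is
  divergence-free, so $(x,Q)$ is isothermic.

  Now let $\phi$ correspond to $\Phi$ as in Lemma~\ref{th:space}.  Put
  $Y=Y_\phi$, $f=(Y,N)$, $\omega=\phi N$ and $\xi=\nabla\psi$, and let
  $\tau$ be the $2$-form $\Phi(N,\cdot\,,\cdot\,)$ on $\Sigma$.  From
  \eqref{eq:CK} and \eqref{eq:gauss},
  \begin{align*}
    (\nabla^\Sigma_U\omega,W)&=-\tau(U,W)-f\,(U,W)-\phi(AU,W),\\
    (\nabla_U\tau)(V,W)&=-\Phi(AU,V,W)+(U,V)\Phi(N,\fm,W)
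    -(U,W)\Phi(N,\fm,V).
  \end{align*}
  In particular $\dv\omega=-kf$ and, by \eqref{eq:Phi},
  $\dv\tau=(k-1)(\nabla_NY+K\omega)$.  With \eqref{eq:key}, we find
  \begin{align*}
    \dv(h\,x^*\phi)&=(\phi\nabla h)^\top+(k-1)hY^\top+h(kH-A)\omega,\\
    \dv(\xi^\flat\wedge\omega^\flat)&=-(\phi A\xi)^\top-\tau\xi
    +(k-1)f\xi+(\Delta\psi-\nabla^2\psi)\omega,\\
    \dv(\psi\tau)&=\tau\xi+(k-1)\psi(\nabla_NY+K\omega).
  \end{align*}
  Set $B=h\,x^*\phi-\xi^\flat\wedge\omega^\flat-\psi\tau$.  Then
  \[
    \dv B=\bigl(\phi(\nabla h+A\xi)\bigr)^\top
    +(k-1)\bigl(j(Y)+\rho\omega\bigr)+(\tr Q_w-Q_w)\omega.
  \]
  By \eqref{eq:EL} and \eqref{eq:div}, it follows that
  $\eta^{Q_w}_x(\phi)\equiv i_{j(Y)+\rho\omega}\vol_x$.  This form
  represents $\mu^w_x(Y)$, by Lemma~\ref{th:alpha}.
\end{proof}

\subsection{Isothermic surfaces}

For surfaces, Theorem~\ref{th:weights} accounts for every case in which
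a statement like \eqref{eq:BCHP} can be made.  Recall from
\cite[\S4.1]{BCHP} that, as a $\conf_M$-valued form,
$\eta^Q_x=x\wedge\d x\circ Q$.  Hence
\[
  \eta^Q_x\,\fq=-\d x\circ Q.
\]
So the periods of $\eta^Q_x$ lie in the stabiliser $\g_M$ of $\fq$ if
and only if $\d x\circ Q$ is exact.  Combining this with
Theorem~\ref{th:weights} and Lemma~\ref{th:S}, we arrive at:

\begin{thm}\label{th:iso}
  Let $(x,Q)$ be a globally isothermic surface in a $3$-dimensional
  space form $M$.  The following are equivalent:
  \begin{enumerate}
  \item $[\eta^Q_x]\in H^1(\Sigma,\R)\otimes\g_M$;
  \item $(x,Q)$ has a Christoffel dual defined on all of $\Sigma$;
  \item $x$ is $w$-critical for a weight $w$ with $Q_w=Q$.
  \end{enumerate}
  For every such weight, $S[\eta^Q_x]=\mu^w_x$.
\end{thm}

\begin{xmpls}\leavevmode
  \begin{enumerate}
  \item A special isothermic surface of type $d\geq1$ in $M_\fq$
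    \cite{BS} has a polynomial $p(t)=\fq+tp_1+\dots+t^dp_d$ with
    $(\d+t\eta^Q_x)p(t)=0$.  Then $-p_1$ is a Christoffel dual, so the
    theorem applies for every $d$.  The CMC surfaces have $d=1$.
  \item Let $c(u)$ be any closed plane curve, parametrised by
    arc-length.  The cylinder $(c(u),v)$ in $\R^3$, with
    $Q=\d u^2-\d v^2$, satisfies (2).  Take $Z$ to be the rotation about
    the vertical axis in \eqref{eq:curl}.  We see that the weighted
    flux of the vertical translation across $c$ is, up to sign, twice
    the area enclosed by $c$.
  \item The conditions can fail.  Take an embedded torus of revolution
    in $\R^3$ with metric $r^2(\d u^2+\d\theta^2)$ and
    $Q=\d u^2-\d\theta^2$.  The axial component of $\d x\circ Q$ is
    $\d z/r^2$.  Its period over the profile curve is non-zero, by
    Green's theorem.
  \end{enumerate}
\end{xmpls}

For tori, such a failure only means that the wrong space form was
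chosen.  Recall that $\eta^Q_x$ depends only on the conformal structure
of the ambient space, and that $[\eta^Q_x\wedge\eta^Q_x]=0$
\cite[\S3]{BCHP}.

\begin{prop}
  Let $(x,Q)$ be a globally isothermic torus or annulus in the
  conformal $3$-sphere.  Then the periods of $\eta^Q_x$ annihilate some
  $\fq\neq0$.  Thus the conditions of Theorem~\ref{th:iso} hold on each
  component of the part of $\Sigma$ that lies in $M_\fq$.
\end{prop}
\begin{proof}
  The periods commute.  This is trivial for an annulus, and for a torus
  it follows by integrating $[\eta^Q_x\wedge\eta^Q_x]=0$.  Their joint
  generalised eigenspaces $E_\lambda$ and $E_{-\lambda}$ in $\C^5$ are
  dually paired, so $E_0$ has odd dimension.  The periods act on the
  real points of $E_0$ as commuting nilpotent maps, and so have a common
  non-zero null vector $\fq$.
\end{proof}

\begin{rem}
  The implication (1)$\Rightarrow$(2) has no analogue for $k\geq3$.  On
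  a hyperplane $\R^k\subset\R^{k+1}$, the form
  $Q=u_3(\d u_1^2-\d u_2^2)$ makes an isothermic pair with
  $[\eta^Q_x]=0$.  But $Q$ is not Codazzi, so there is no Christoffel
  dual, even locally.
\end{rem}

\section{Noether currents and the curl}
\label{sec:noether}

We now take $k=2$ and $n=3$ and compare the variational problems
themselves.  The idea is to vary the ambient metric instead of the
immersion, since the curl acts on such variations.  After pulling back
to a tubular neighbourhood of the zero section of the normal bundle, we
may treat $\Sigma$ as a closed embedded surface.  Test fields live on
this neighbourhood, while $\g_M$, $\conf_M$ and $\alpha_Y$ are pulled
back from $M$.

\subsection{The curl of a symmetric tensor}

For a symmetric $2$-tensor $\gamma$ on an oriented Riemannian
$3$-manifold, put
\[
  \rot\gamma(U,V)=\sum_i\vol_M(e_i,(\nabla_{e_i}\gamma)U,V),\qquad
  P\gamma=\half(\dv\gamma-\nabla\tr\gamma).
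\]
Let $\curl\gamma$ be the symmetric part of $\rot\gamma$.  This operator
is familiar in relativity (see \cite[Appendix~B]{BJM}).  The skew part of
$\rot\gamma$ is read off from
$\epsilon_{uvw}\epsilon_{abv}\nabla_a\gamma_{bu}
=\nabla_w\tr\gamma-\nabla_u\gamma_{uw}$, which gives
\begin{equation}\label{eq:rot}
  \curl\gamma(U,V)=\rot\gamma(U,V)+\vol_M(P\gamma,U,V).
\end{equation}
The tensor $\curl\gamma$ is trace-free, and $\curl(ug)=0$ for any
function $u$.  The next identities are known in substance; we include
the short proof.

\begin{lem}\label{th:commute}
  If $M$ has constant curvature, then
  \[
    \dv\curl\gamma=\curl P\gamma=\half\curl\dv\gamma,\qquad
    \curl L_Vg=L_{\frac12\curl V}\,g.
  \]
\end{lem}
\begin{proof}
  The divergence of $\rot\gamma$ in its second argument is
  \[
    \half\sum_{i,j}\vol_M(e_i,[R(e_j,e_i),\gamma]U,e_j).
  \]
  This vanishes because
  $R(e_j,e_i)W=K((e_i,W)e_j-(e_j,W)e_i)$ and $\gamma$ is symmetric.  The
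  first formula now follows from \eqref{eq:rot}.  Both curls are
  formally self-adjoint, and $V\mapsto L_Vg$ is adjoint to $-2\dv$.  So
  the second formula is the adjoint of the first.
\end{proof}

\subsection{Area and conformal structure}

Write $\gamma^\top$ for the restriction of $\gamma$ to $T\Sigma$.  For
$Q$ trace-free and symmetric, put
\[
  \cA(\gamma)=\half\tr\gamma^\top\,\vol_x,\qquad
  \cC_Q(\gamma)=-\half\tr(JQ\gamma^\top)\,\vol_x.
\]
When $g$ varies in the direction $\gamma$, the variation of area is
$\cA(\gamma)$.  Up to a constant factor, $\cC_Q(\gamma)$ is the
variation of the conformal structure of $\Sigma$ paired with $q$.  If
$(x,Q)$ is isothermic, then $JQ$ is divergence-free and $\tr JQA=0$, so
\begin{equation}\label{eq:CQ}
  \cC_Q(L_Vg)=-\dv(JQV^\top)\vol_x=\d\bigl(Q(V^\top,\cdot\,)\bigr).
\end{equation}
This is the variational operator of \cite[\S5.2]{BCHP}, multiplied by
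$-\half$, and it displays $\eta^Q_x$ as a Noether current.

\begin{lem}\label{th:W}
  Let $W$ be a vector field along $x$ with $\nabla W=-(Q+u)$ on
  $T\Sigma$, for some function $u$.  Then
  \[
    \rot\gamma(W,N)\,\vol_x=\d\bigl(\gamma(W,\d x)\bigr)-2\cC_Q(\gamma).
  \]
\end{lem}
\begin{proof}
  For an oriented frame $e_1,e_2$ of $\Sigma$, we have
  \[
    \rot\gamma(W,N)=(\nabla_{e_1}\gamma)(W,e_2)
    -(\nabla_{e_2}\gamma)(W,e_1).
  \]
  Hence
  \[
    \d\bigl(\gamma(W,\d x)\bigr)(e_1,e_2)=\rot\gamma(W,N)
    -\gamma(Qe_1,e_2)+\gamma(Qe_2,e_1),
  \]
  and $\gamma(Qe_1,e_2)-\gamma(Qe_2,e_1)=\tr JQ\gamma^\top$.
\end{proof}

Since $\curl\gamma$ is trace-free, the trace of its restriction to
$T\Sigma$ is $-\rot\gamma(N,N)$.  Taking $W=N$ in Lemma~\ref{th:W}
therefore proves:

\begin{prop}\label{th:area}
  For any surface in any oriented Riemannian $3$-manifold,
  \[
    \cA(\curl\gamma)=\cC_{\II_0}(\gamma)
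    -\half\d\bigl(\gamma(N,\d x)\bigr).
  \]
  In particular, if $M$ has constant curvature, then
  $\cA(L_{\frac12\curl V}\,g)\equiv\cC_{\II_0}(L_Vg)$ for every vector
  field $V$.
\end{prop}

This is the link between the two problems.  A curl preserves volume, so
a critical point of area under a volume constraint is critical for the
conformal structure, with the Hopf differential as multiplier.  The curl
also carries the symmetries of the second problem to those of the
first.  We finish by showing that it matches up the Noether classes, and
that it does so for any variational problem.

\subsection{General variational problems}

Let $M$ be a space form once more.

\begin{defn}
  A \emph{stress} along $x$ is a linear differential operator $\cT$ from
  symmetric $2$-tensors on $M$ to $\Omega^2_\Sigma$.  We write
  $\cT\simeq\cT'$ if $\cT-\cT'=\d\circ b$ for a linear differential
  operator $b$.  A stress is \emph{conformal} if $\cT(ug)=0$ for all
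  functions $u$.  It is \emph{balanced}, with pressure $\rho\in\R$, if
  there is a linear differential operator $\beta$ such that
  \[
    \cT(L_Vg)+2\rho\,x^*(i_V\vol_M)=\d\beta(V)
  \]
  for all vector fields $V$.
\end{defn}

Take any Lagrangian density built from $\I$, $\II$ and their
derivatives, with coefficients that may depend on the point of
$\Sigma$.  Its derivative with respect to the ambient metric is a stress
$\cT$, and $\cT(L_Vg)$ is its variation along $V$.  Integration by parts
shows that $\cT$ is balanced precisely when $x$ is critical for the
Lagrangian plus $2\rho$ times the enclosed volume.

A balanced stress has a \emph{moment class}
\[
  \mu_\cT(Y)=[\beta(Y)-2\rho\,x^*\alpha_Y],\qquad Y\in\g_M.
\]
A conformal balanced stress with $\rho=0$ also has a \emph{retraction
class}
\[
  \eta_\cT(Z)=[\beta(Z)],\qquad Z\in\conf_M.
\]

\begin{lem}\label{th:well}
  These classes do not depend on $\beta$.  Two conformal balanced
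  stresses with $\rho=0$ and $\cT\simeq\cT'$ have the same retraction
  class.
\end{lem}
\begin{proof}
  We claim that if a linear differential operator $b$ with values in
  $\Omega^1_\Sigma$ has only closed values, then it has only exact
  values.  Take a partition of unity $\chi_i$ on $\Sigma$, with compact
  supports in a locally finite family of discs, and extend it to be
  constant along normals.  For any section $\sigma$, the form
  $b(\chi_i\sigma)$ is closed with compact support in a disc.  It is
  therefore the derivative of a function with compact support in that
  disc.  Summing over $i$ proves the claim.

  The claim applies to the difference of two choices of $\beta$.  If
  $\cT-\cT'=\d\circ b$, we may take $\beta(V)=\beta'(V)+b(L_Vg)$.  The
  claim then applies to $u\mapsto b(ug)$, so that $b(L_Zg)$ is exact for
  $Z\in\conf_M$.
\end{proof}

By \eqref{eq:CQ}, the retraction class of $\cC_Q$ is $[\eta^Q_x]$.  For
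a weight $w$, put
\[
  \cT_w(\gamma)=h\,\dot{\vol}_x+\psi s\,\vol_x,
\]
where the dots, including those in $s$, now denote derivatives as $g$
varies in the direction $\gamma$.  If $x$ is $w$-critical, then
\eqref{eq:first} shows that $\cT_w$ is balanced with moment class
$\mu^w_x$.

\begin{thm}\label{th:noether}
  Let $x$ be a surface in a $3$-dimensional space form.
  \begin{enumerate}
  \item If $\cT$ is any balanced stress, then $\cT\circ\curl$ is
    conformal and balanced with zero pressure.  Its retraction class
    takes values in $\g_M$, and $S\eta_{\cT\circ\curl}=\mu_\cT$.
  \item If $x$ is $w$-critical, then $\cT_w\circ\curl\simeq\cC_{Q_w}$.
  \item A globally isothermic $(x,Q)$ satisfies the conditions of
    Theorem~\ref{th:iso} if and only if $\cC_Q\simeq\cT\circ\curl$ for
    some balanced stress $\cT$.  In that case, $S[\eta^Q_x]=\mu_\cT$.
  \end{enumerate}
\end{thm}
\begin{proof}
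  (1) The stress $\cT\circ\curl$ is conformal because $\curl(ug)=0$.  By
  Lemma~\ref{th:commute} and $i_{\curl V}\vol_M=\d V^\flat$,
  \[
    \cT(\curl L_Vg)=\cT(L_{\frac12\curl V}\,g)
    =\d\bigl(\beta(\half\curl V)-\rho\,x^*V^\flat\bigr).
  \]
  For $Z\in\conf_M$ and $Y=\half\curl Z$, we may take
  $\alpha_Y=\half Z^\flat$.  Thus
  $\eta_{\cT\circ\curl}(Z)=\mu_\cT(\half\curl Z)$, and
  Lemma~\ref{th:S} applies.

  (2) When $g$ varies in the direction $\gamma$, we have
  $\dot\I=\gamma^\top$.  The variations of the unit conormal and of the
  Levi-Civita connection give
  \[
    2\dot\II(U,V)=\gamma(N,N)\II(U,V)+(\nabla_U\gamma)(V,N)
    +(\nabla_V\gamma)(U,N)-(\nabla_N\gamma)(U,V).
  \]
  With $i$ running over a frame of $\Sigma$, we also have
  \begin{align*}
    \dv(\gamma N)^\top&=\sum_i(\nabla_{e_i}\gamma)(e_i,N)
    -\tr A\gamma^\top+2H\gamma(N,N),\\
    2(P\gamma,N)&=\sum_i\bigl((\nabla_{e_i}\gamma)(e_i,N)
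    -(\nabla_N\gamma)(e_i,e_i)\bigr).
  \end{align*}
  Hence $2s=\dv(\gamma N)^\top+2(P\gamma,N)$, and so
  \[
    2\cT_w(\gamma)\simeq\bigl(h\tr\gamma^\top-\gamma(\nabla\psi,N)
    +2\psi(P\gamma,N)\bigr)\vol_x.
  \]
  Now replace $\gamma$ by the trace-free tensor $\curl\gamma$ and put
  $W=\nabla\psi+hN$.  Lemma~\ref{th:commute} gives
  $2P\curl\gamma=\curl P\gamma$, whence
  \[
    2\cT_w(\curl\gamma)\simeq-\curl\gamma(W,N)\,\vol_x
    +\psi\,\d x^*(P\gamma)^\flat.
  \]
  For the last term,
  \[
    \psi\,\d x^*(P\gamma)^\flat\simeq-\d\psi\wedge x^*(P\gamma)^\flat
    =\vol_M(P\gamma,W,N)\,\vol_x.
  \]
  So \eqref{eq:rot} gives
  $2\cT_w(\curl\gamma)\simeq-\rot\gamma(W,N)\vol_x$.  By \eqref{eq:EL},
  $\nabla W=-(Q_w+\rho+K\psi)$, and Lemma~\ref{th:W} completes the
  argument.

  (3) If the conditions of Theorem~\ref{th:iso} hold, take $\cT=\cT_w$
  and use (2).  Conversely, if $\cC_Q\simeq\cT\circ\curl$, then
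  $[\eta^Q_x]=\eta_{\cT\circ\curl}$ by Lemma~\ref{th:well}, and (1)
  applies.
\end{proof}

\begin{rem}
  When $K\neq0$, something survives for \emph{every} globally isothermic
  surface.  In this case $(\,,)_\g$ is non-degenerate on $\g_M$, so
  $[\eta^Q_x]$ has an orthogonal projection $[\eta^Q_x]_{\g_M}$.
  Moreover, $(\half\curl)^2=K$ on Killing fields.  For $Y\in\g_M$,
  Lemma~\ref{th:S} then gives
  \[
    [\eta^Q_x(\half\curl Y)]=K\,S[\eta^Q_x]_{\g_M}(Y).
  \]
  By Theorem~\ref{th:noether}(1), applied to $\cT=\cC_Q$, it follows
  that $S[\eta^Q_x]_{\g_M}$ is the moment class of the balanced stress
  $K^{-1}\cC_Q\circ\curl$.
\end{rem}

\end{document}
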